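\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\n}{\nabla}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cd}{\mathcal{C}_\delta}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Infinitely many positive solutions for the Klein-Gordon-Maxwell system with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $m,q>0$ and $p>1$. We prove that the Klein-Gordon-Maxwell system
\[
\left\{\begin{array}{ll}
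-\Delta u+[m^2-(\omega-q\phi)^2]u=u^p,& x\in\RT,\\
-\Delta\phi=q(\omega-q\phi)u^2,& x\in\RT,
\end{array}\right.
\]
has infinitely many positive solutions, distinct up to isometries, if and only if $p<5$ and $0<|\omega|\le m$. In this range there is a solution with exactly $k$ peaks for every large $k$. No parameter is small and no symmetry is imposed. As $k\to\infty$ the peaks form an asymptotically densest sphere packing of a large ball, and the electric field becomes that of a conducting sphere.
\end{abstract}

\section{Introduction and main results}

This paper concerns the number of positive solutions of
\begin{equation}
\left\{\begin{array}{ll}
-\Delta u+[m^2-(\omega-q\phi)^2]u=u^p,& x\in\RT,\\
-\Delta\phi=q(\omega-q\phi)u^2,& x\in\RT,
\end{array}\right.
\tag{$\mathcal{KGM}$}\label{KGM}
\end{equation}
where $m,q>0$, $\omega\in\R$ and $p>1$ are constants. By a positive solution we mean a classical solution with $u>0$, $u\in H^1(\RT)\cap L^{p+1}(\RT)$ and $\phi\in D^{1,2}(\RT)$.

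The system describes standing waves of a charged scalar field in its own electrostatic field, and it is the relativistic counterpart of the Schr\"odinger-Poisson system. Benci and Fortunato \cite{BF} found infinitely many radial solutions, for the nonlinearity $|u|^{p-1}u$, when $3<p<5$ and $|\omega|<m$. Smaller exponents were treated in \cite{DM1,APP} under conditions on $\omega$, ground states in \cite{AP}, and non-existence in \cite{DM2}. The multiplicity results in these works come from the evenness of the functional and give no information on the sign. Non-radial waves with angular momentum and a magnetic field were found in \cite{BF2}; see \cite{LPS} for numerical chains of such waves in a related model.

By scaling, and by changing the signs of $\omega$ and $\phi$, we may take $m=1$ and $\omega\ge0$. For $u\in H^1(\RT)$ let $\Psi_u$ be the minimizer in
\[
\Cc(u)=\min\Big\{\int_\RT\big(|\n\psi|^2+q^2u^2\psi^2\big)\,dx\ :\ 1-\psi\in D^{1,2}(\RT)\Big\}.
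\]
Then $0\le\Psi_u\le1$ and $\Delta\Psi_u=q^2u^2\Psi_u$, and the only solution in $D^{1,2}(\RT)$ of the second equation is $\phi=\frac\omega q(1-\Psi_u)$. For $p<5$, as in \cite{BF}, the problem reduces to finding critical points of the $C^1$ functional
\[
I(u)=I_0(u)-\beta\,\Cc(u),\qquad I_0(u)=\frac12\int_\RT(|\n u|^2+u^2)\,dx-\frac1{p+1}\int_\RT u_+^{p+1}dx,\qquad \beta=\frac{\omega^2}{2q^2},
\]
that is, solutions of
\begin{equation}
-\Delta u+(1-\omega^2\Psi_u^2)u=u_+^p.
\tag{$\mathcal{KGM}'$}\label{KGM'}
\end{equation}

Our main result determines exactly when there are infinitely many positive solutions.

\begin{thm}\label{main}
Let $m,q>0$, $\omega\in\R$ and $p>1$. The system \eqref{KGM} has infinitely many positive solutions, no two of which differ by an isometry of $\RT$, if and only if
\[
p<5\qquad\hbox{and}\qquad 0<|\omega|\le m.
\]
In this case it has infinitely many non-radial ones.
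\end{thm}

To our knowledge, non-radial positive solutions of \eqref{KGM} were not known for any value of the parameters. For $\omega=0$, $m=1$ and $p<5$ the system reduces to
\begin{equation}\label{P0}
-\Delta U+U=U^p,\qquad U>0,\qquad U\in H^1(\RT),
\end{equation}
whose solution is radial and unique up to translations \cite{GNN,Kw}. Both properties are therefore lost as soon as $\omega\ne0$.

Our solutions are built from translates $U_y=U(\cdot-y)$ of the radial solution $U$. Set
\[
c_0=I_0(U),\qquad \ell_k=\frac23\log k,\qquad R_k=\Big(\frac{3k}{4\sqrt2\,\pi}\Big)^{1/3}\ell_k .
\]
The existence part of Theorem \ref{main} is contained in the next statement.

\begin{thm}\label{main2}
Let $m=1$, $0<\omega\le1$, $q>0$ and $1<p<5$. For every sufficiently large integer $k$ there are points $P_1,\dots,P_k\in\RT$, depending on $k$, and a positive solution $(u_k,\phi_k)$ of \eqref{KGM} such that $u_k$ has exactly $k$ local maximum points and
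\[
u_k=\sum_{i=1}^kU_{P_i}+w_k,\qquad \sup_\RT|w_k|\to0 .
\]
Moreover, as $k\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item $\min_{i\ne j}|P_i-P_j|=(1+o(1))\ell_k$;
\item the measures $\frac1k\sum_i\delta_{P_i/R_k}$ converge weakly to the uniform probability measure on the unit ball;
\item $\phi_k(R_kx)\to\frac\omega q\min\{1,|x|^{-1}\}$ in $D^{1,2}(\RT)$, and the total charge is
\[
\int_\RT q(\omega-q\phi_k)u_k^2\,dx=\Big(\frac{4\pi\omega}q+o(1)\Big)R_k;
\]
\item $I(u_k)=kc_0-\big(2\pi\omega^2q^{-2}+o(1)\big)R_k$.
\end{enumerate}
\end{thm}

The volume of $k$ balls of diameter $\ell_k$ is $\pi/\sqrt{18}$ times that of a ball of radius $R_k$. So (i) and (ii) say that the peaks fill a ball with the optimal density of the Kepler problem. To leading order the spacing and the radius do not depend on $p$, $q$ or $\omega$. We do not claim that the peaks lie on a lattice.

Our starting point is the work of d'Avenia, Pomponio and Vaira \cite{DPV} on the system
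\[
-\Delta u+u+V(|x|)\phi u=u^p,\qquad -\Delta\phi=V(|x|)u^2
\]
with an algebraically decaying weight $V$; see also \cite{LPY}. Following Wei and Yan \cite{WY}, they place $k$ bumps on a large circle and use $k$ as the large parameter. The weight makes the Coulomb term small near the bumps, and it supplies the outward force which balances their attraction. For Schr\"odinger equations the radial symmetry of the potential was later removed in various settings \cite{CPS,AW,DWY,MP,HLWW}, but in these works too a non-constant coefficient holds the bumps in place. Clusters with a fixed number of bumps in a semiclassical limit were constructed in \cite{DW,RV}. The closest result we know without such a coefficient is the construction of necklace-shaped equilibria in the liquid drop model \cite{DMZ}.

In \eqref{KGM} the charge density is $q\omega\Psi_uu^2$, and $\Psi_u$ acts as a weight produced by the solution itself. A large cloud of bumps screens the field, as many small obstacles do in the ``crushed ice'' problem \cite{RT}, so $\Psi_u$ is small inside the cloud. Then $I$ is roughly $kc_0$ minus the sum of the exponential interactions and of $\beta$ times the capacity of the cloud. For spacing $\ell$ these two terms have orders $ke^{-\ell}$ and $k^{1/3}\ell$. Maximizing $I$ over the positions leads to $\ell\sim\frac23\log k$, to the densest packing, and to the shape of least capacity.

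The screening is a relativistic effect. If $\omega^2=1-\eps^2$, $u=\eps^{2/(p-1)}v(\eps x)$ and $q\phi=\frac12\eps^2\chi(\eps x)$, the system becomes
\[
-\Delta v+v+(\omega-\tfrac14\eps^2\chi)\chi v=v^p,\qquad-\Delta\chi=\lambda(\omega-\tfrac12\eps^2\chi)v^2,\qquad\lambda=2q^2\eps^{\frac{4(2-p)}{p-1}}.
\]
For $p\le2$ and $\lambda\ge\frac14$ the Schr\"odinger-Poisson system obtained at $\eps=0$ has no nontrivial solution \cite{Ru}. By Theorem \ref{main}, it has infinitely many positive ones for each $\eps\in(0,1)$.

The proof is a Lyapunov-Schmidt reduction in which all $3k$ coordinates are free. The idea of maximizing over all positions and comparing $k$ with $k+1$ bumps comes from Cerami, Passaseo and Solimini \cite{CPS} and from Ao, Wei and Zeng \cite{AW,AWZ}. Linear estimates uniform in $k$ go back to \cite{LNW}, and a link between spikes and sphere packing appears in \cite{GW}. The new difficulty is that the coupling is not small and has long range. It becomes a perturbation only where the field is screened, and screening at \emph{every} bump has to be proved. We first truncate the electrostatic energy, in the spirit of a penalization \cite{DF}, and obtain a perturbation which is small uniformly in $k$. The Loomis-Whitney inequality then gives a place on the surface of any near-optimal cluster where a bump can be added almost for free. Moving a bump to that place shows that all bumps are screened and far apart. Finally we remove the truncation in weighted spaces which also cover the case $\omega=m$.

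\section{Notation and preliminaries}

Except in Section \ref{sec4}, we assume $m=1$, $0<\omega\le1$ and $1<p<5$. Our conventions are the following.
\begin{itemize}
\item $\|\cdot\|$ is the norm of $H^1=H^1(\RT)$ and $|\cdot|_r$ that of $L^r(\RT)$. Integrals are over $\RT$ unless otherwise stated. $B_r(y)$ is an open ball and $B_r=B_r(0)$.
\item $\bar p=\min\{p,2\}$. We fix $\theta<1$ and $\nu$ with $1<\nu<\theta\bar p$.
\item For a configuration $P=(P_1,\dots,P_n)$ we put
\[
s_i=\min_{j\ne i}|P_i-P_j|,\qquad s(P)=\min_is_i,\qquad d_P(x)=\min_i|x-P_i|,
\]
\[
z_P=\sum_iU_{P_i},\qquad\Theta_P(x)=\sum_ie^{-\theta|x-P_i|},\qquad\|f\|_*=\big|f/\Theta_P\big|_\infty .
\]
\item $c,C$ are positive constants which never depend on the configuration or on its number of points. They do not depend on the parameters $\delta,\rho$ below until these are fixed, after Proposition \ref{energy}.
\end{itemize}

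Recall that $U'(r)<0$ for $r>0$, $U''(0)<0$, $|\n U|\le CU$, and $U(r)$ is comparable to $e^{-r}/(1+r)$. If $s(P)\ge1$, a spherical shell of radius $r$ and width $1$ contains at most $C(1+r)^2$ points of $P$. Hence, for fixed $0<\alpha'<\alpha$,
\begin{equation}\label{sum}
\sum_ie^{-\alpha|x-P_i|}\le Ce^{-\alpha'd_P(x)};\qquad\hbox{in particular}\quad z_P\le C\Theta_P\le Ce^{-\nu d_P/\bar p}\le Ce^{-d_P/2}.
\end{equation}

We now truncate $\Cc$. For $\delta\in(0,\frac14)$ let
\[
T(t)=\max\{-\delta,\min\{t,\delta\}\},\qquad g(t)=2\int_0^tT(\tau)\,d\tau .
\]
The function $g$ is convex and equals $t^2$ for $|t|\le\delta$. Moreover $tT(t)\le g(t)\le t^2$, $g\le2\delta$ on $[0,1]$, $g(\lambda t)\le\lambda^2g(t)$ for $\lambda\ge1$, and $\sqrt g$ is $1$-Lipschitz. Define
\begin{equation}\label{Cd}
\Cd(u)=\min\Big\{\int\big(|\n\psi|^2+q^2u^2g(\psi)\big)\ :\ 1-\psi\in D^{1,2}\Big\}.
\end{equation}

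\begin{lem}\label{elec}
For $u\in H^1$ the minimum is attained at a unique $\psi_u$, and $0\le\psi_u\le1$. With $\sigma_u=q^2u^2T(\psi_u)$ we have $1-\psi_u=\frac1{4\pi|x|}*\sigma_u$. Moreover, for $u,v\in H^1$:
\begin{enumerate}[label=\roman*)]
\item if $|u|\le|v|$, then $\psi_v\le\psi_u$;
\item $\Cd(u)=q^2\int u^2H(\psi_u)\ge\int\sigma_u$, where $H(t)=(1-t)T(t)+g(t)$;
\item $q\,|T(\psi_u)u\eta|_2\le\sqrt\delta\,|\n\eta|_2$ for all $\eta\in D^{1,2}$;
\item $|\n(\psi_u-\psi_v)|_2\le2q\sqrt\delta\,|u-v|_2$ and $|g(\psi_u)u-g(\psi_v)v|_2\le10\,\delta\,|u-v|_2$;
\item $\Cd$ is of class $C^1$ and $\Cd'(u)=2q^2g(\psi_u)u$.
\end{enumerate}
\end{lem}

\begin{proof}
The functional in \eqref{Cd} is strictly convex, continuous and coercive, and it does not increase when $\psi$ is truncated to $[0,1]$. Its Euler-Lagrange equation is $\Delta\psi_u=\sigma_u$. Testing the difference of the equations for $u$ and $v$ with $(\psi_v-\psi_u)_+$ gives i). Testing the equation with $1-\psi_u$ gives ii), since $H\ge T$.

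For $\eta\in C_0^\infty$ and $\eps>0$, test the equation with $\eta^2/(1-\psi_u+\eps)$. This gives
\[
\int\frac{\sigma_u\eta^2}{1-\psi_u+\eps}\le\int|\n\eta|^2 .
\]
Hence $\int\sigma_u\eta^2\le|\n\eta|_2^2$, and iii) follows because $0\le T(\psi_u)\le\delta$.

Let now $\eta=\psi_u-\psi_v$ and $h=\big(T(\psi_u)|u|+T(\psi_v)|v|\big)|\eta|$. By iii), $q|h|_2\le2\sqrt\delta|\n\eta|_2$. Since $T$ is non-decreasing,
\[
|\n\eta|_2^2=-\int(\sigma_u-\sigma_v)\eta\le q^2\int\min\{T(\psi_u),T(\psi_v)\}\,|u^2-v^2|\,|\eta|\le q^2|u-v|_2|h|_2 .
\]
This is the first part of iv). The second follows from the pointwise bound $|g(\psi_u)u-g(\psi_v)v|\le2\delta|u-v|+2h$. Finally, $\Cd(u+v)-\Cd(u)$ lies between $q^2\int g(\psi_{u+v})(2uv+v^2)$ and $q^2\int g(\psi_u)(2uv+v^2)$, so iv) implies v).
\end{proof}

We say that $u\in H^1$ is \emph{adapted} to $P$ if $0\le u\le C\Theta_P$ and $u\ge c$ on each ball $B_1(P_i)$. For example, $z_P$ is adapted to $P$.

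\begin{lem}\label{harnack}
There is $\kappa\ge1$ such that, if $s(P)\ge2$ and $u$ is adapted to $P$, then $\psi_u>0$ and $|\n\log\psi_u|\le\kappa/(1+d_P)$. Consequently
\begin{gather}
\psi_u(x)\le(1+d_P(x))^\kappa\,\psi_u(P_i)\qquad\hbox{if }|x-P_i|=d_P(x),\label{H1}\\
\sum_iT(\psi_u(P_i))\le C\sum_i\int_{B_1(P_i)}\sigma_u\le C\,\Cd(u).\label{H2}
\end{gather}
\end{lem}

\begin{proof}
Let $r=(1+d_P(x))/2$. On $B_r(x)$ we have $1+d_P\ge r$. Hence, by \eqref{sum}, $\Delta\psi_u=V\psi_u$ there, with $0\le V\le q^2u^2\le Cr^{-2}$. After scaling to the unit ball, the interior gradient estimate and Harnack's inequality give
\[
r|\n\psi_u(x)|\le C\sup_{B_{r/2}(x)}\psi_u\le C\psi_u(x).
\]
Since $\psi_u\not\equiv0$, it is positive. Integration along the segment from $P_i$ to $x$ gives \eqref{H1}. As $\psi_u$ is comparable to $\psi_u(P_i)$ on $B_1(P_i)$, \eqref{H2} follows from Lemma \ref{elec} ii).
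\end{proof}

Next we turn to the form $Q[v]=\|v\|^2-p\int U^{p-1}v^2$. The associated operator has exactly one negative eigenvalue, which is simple with a radial eigenfunction, and its kernel is spanned by $\partial_1U,\partial_2U,\partial_3U$ (see \cite{AM,Kw}). Fix a radial function $\chi\ge0$ in $C_0^\infty(B_1)$ such that $Z_j=\chi\partial_jU$ has $|Z_j|_2=1$. Then $\int Z_j\partial_lU=\gamma\delta_{jl}$ with $\gamma>0$.

On the $L^2$-orthogonal complement of the first eigenfunction and of the $Z_j$, the form $Q$ is positive. Being a compact perturbation of the norm, it is coercive there. Approximating the eigenfunction in $H^1$, we get a radial $\zeta\in C_0^\infty(\RT)$ such that
\begin{equation}\label{Q}
Q[\zeta]<0,\qquad Q[v]\ge c\|v\|^2\quad\hbox{if }\int v\zeta=\int vZ_j=0\hbox{ for }j=1,2,3.
\end{equation}
Given $P$, write $\zeta_i=\zeta(\cdot-P_i)$ and $Z_{ij}=Z_j(\cdot-P_i)$.

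\begin{lem}\label{coer}
There are $r_0>1$ and $\eta_0,c_1>0$, with $\operatorname{supp}\zeta\subset B_{r_0}$ and $pU^{p-1}(r_0)\le\frac18$, such that the following holds. Let $s(P)\ge4r_0$, and let $a,b\ge0$ be bounded functions with
\[
|a-1|+|b-pU_{P_i}^{p-1}|\le\eta_0\ \hbox{ in each }B_{2r_0}(P_i),\qquad b\le a/2\ \hbox{ where }d_P\ge2r_0 .
\]
Put $\|v\|_a^2=\int(|\n v|^2+av^2)$ and $Q_{a,b}[v]=\|v\|_a^2-\int bv^2$. Then
\begin{enumerate}[label=(\alph*)]
\item $Q_{a,b}[v]\le-c_1\|v\|_a^2$ for $v$ in the span of the $\zeta_i$;
\item $Q_{a,b}[v]\ge c_1\|v\|_a^2$ if $\|v\|_a<\infty$ and $\int v\zeta_i=\int vZ_{ij}=0$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\zeta_i$ have disjoint supports, so (a) follows from \eqref{Q} for small $\eta_0$. For (b), take smooth functions with $\chi_0^2+\chi_1^2+\dots+\chi_n^2=1$ and $\sum_{i\ge0}|\n\chi_i|^2\le Cr_0^{-2}$, where for $i\ge1$ the function $\chi_i$ equals $1$ on $B_{r_0}(P_i)$ and is supported in $B_{2r_0}(P_i)$. For small $\eta_0$ we have $Q_{a,b}[\chi_iv]\ge c\|\chi_iv\|_a^2$, with $c$ independent of $r_0$. For $i\ge1$ this follows from \eqref{Q}, and for $i=0$ from the fact that $b\le a/2$ on the support of $\chi_0$. Since $a\ge\frac12$ on the supports of the $\n\chi_i$,
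\[
Q_{a,b}[v]=\sum_{i\ge0}Q_{a,b}[\chi_iv]-\sum_{i\ge0}\int|\n\chi_i|^2v^2\ge(c-Cr_0^{-2})\|v\|_a^2 .
\]
It remains to take $r_0$ large.
\end{proof}

Any $v$ which is $L^2$-orthogonal to all the $Z_{ij}$ splits as $v^-+v^+$, with $v^-$ as in (a) and $v^+$ as in (b). A symmetric form $\mathcal Q$ with the properties (a) and (b) therefore satisfies
\begin{equation}\label{infsup}
\mathcal Q[v,v^+-v^-]\ge c_1(\|v^+\|_a^2+\|v^-\|_a^2)\ge c_1\|v\|_a\|v^+-v^-\|_a .
\end{equation}
If it is bounded, it is thus invertible on the space of such $v$, with inverse of norm at most $1/c_1$.

Lastly, we state three geometric results that we shall use.
\begin{description}
\item[(LW)] (Loomis and Whitney \cite{LW}) If $A\subset\mathbb Z^3$ is finite, one of its three projections on the coordinate planes has at least $(\#A)^{2/3}$ elements.
\item[(K)] (Hales \cite{Ha}) A periodic subset of $\RT$ with mutual distances at least $s$ has at most $\sqrt2\,s^{-3}$ points per unit volume. The face-centred cubic lattice attains this value.
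\item[(IC)] (Fusco, Maggi and Pratelli \cite{FMP}) Let $\Omega$ be open with $|\Omega|=|B_R|$. If $f\in D^{1,2}$ and $f\ge1$ on $\Omega$, then
\[
|\n f|_2^2\ge4\pi R\Big(1+c\inf_{y\in\RT}\Big(\frac{|\Omega\triangle B_R(y)|}{|\Omega|}\Big)^4\Big).
\]
\end{description}
The last two are needed only for statements (i)--(iv) of Theorem \ref{main2}.

\section{Proof of Theorem \ref{main2}}

We work first with the truncated functional
\[
J(u)=I_0(u)-\beta\,\Cd(u),\qquad J'(u)=-\Delta u+u-u_+^p-\omega^2g(\psi_u)u .
\]
For a large $\rho$ let $\Lambda_n=\{P\in(\RT)^n:s(P)\ge\rho\}$, with $\Lambda_1=\RT$. We call the elements of these sets \emph{admissible}, and we put
\[
W_P=\Big\{w\in H^1:\int wZ_{ij}=0\hbox{ for all }i,j\Big\}.
\]
The functions $Z_{ij}$ are orthonormal in $L^2$.

\subsection{The auxiliary equation}

\begin{prop}\label{aux}
There is $\eps_0>0$ such that the following holds when $\delta$ and $1/\rho$ are small enough. For every admissible $P$ there are $w_P\in W_P$ and numbers $c^P_{ij}$, with $|c^P_{ij}|\le C$, such that $u_P=z_P+w_P$ solves
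\[
J'(u_P)=\sum_{i,j}c_{ij}^PZ_{ij}.
\]
Writing $\psi_P=\psi_{u_P}$ and $\sigma_P=\sigma_{u_P}$, we have:
\begin{enumerate}[label=(\alph*)]
\item $u_P$ is adapted to $P$, $|\Delta u_P|\le C\Theta_P$ and $|w_P|_\infty\le\eps_0/2$;
\item $|w_P|_\infty\le C\big(e^{-(1-\theta)s(P)/2}+\max_i\psi_P(P_i)^2\big)$;
\item let $v\in H^1$ satisfy $|v-z_P|_\infty\le\eps_0$ and $J'(v)=f+\sum c_{ij}Z_{ij}$ with $f\in L^2$, and put $t_{ij}=\int(v-z_P)Z_{ij}$ and $|t|^2=\sum t_{ij}^2$; then
\[
\|v-u_P\|^2\le C(|f|_2^2+|t|^2),\qquad|J(v)-J(u_P)|\le C(|f|_2^2+|t|^2)+\Big|\sum c_{ij}t_{ij}\Big|;
\]
\item the map $P\mapsto u_P\in H^1$ is continuous and commutes with translations.
\end{enumerate}
\end{prop}

We need a linear estimate of a known type (compare \cite{LNW,AW}), and we include its short proof.

\begin{lem}\label{lin}
If $s(P)$ is large enough, then for each $f\in L^2$ there is a unique $w=L_P^{-1}f\in W_P$ such that
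\[
L_Pw:=-\Delta w+w-pz_P^{p-1}w=f+\sum c_{ij}Z_{ij}
\]
for some numbers $c_{ij}$. It satisfies $\|w\|\le C|f|_2$. If $\|f\|_*<\infty$, then also $|w|_\infty+\max|c_{ij}|\le C|f|_\infty$ and $\|w\|_*\le C\|f\|_*$.
\end{lem}

\begin{proof}
Existence, uniqueness and the first bound follow from \eqref{infsup} with $a=1$ and $b=pz_P^{p-1}$. Since $w\in H^2$, it is continuous and vanishes at infinity. Testing with $Z_{ij}$ gives $|c_{ij}|\le C(|w|_\infty+|f|_\infty)$.

Suppose that the second bound fails. Then there is a sequence with $s(P)\to\infty$, $|w|_\infty=1$ and $|f|_\infty\to0$. Where $d_P\ge r_0$ we have $pz_P^{p-1}\le\frac12$. By the maximum principle, $|w|$ takes the value $1$ within distance $r_0$ of a point of $P$, which we move to the origin. A subsequence converges locally uniformly to a bounded function $w_\infty\ne0$ with
\[
-\Delta w_\infty+w_\infty=pU^{p-1}w_\infty+\sum_jc_jZ_j,\qquad\int w_\infty Z_j=0 .
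\]
The right-hand side of the equation decays exponentially, so $w_\infty\in H^2$. Testing with $\partial_jU$ gives $c_j=0$. Then $w_\infty$ is a combination of the $\partial_jU$ orthogonal to the $Z_j$, so it is zero, a contradiction.

Finally, fix $r_1>1$ such that $pz_P^{p-1}\le\frac12(1-\theta^2)$ where $d_P\ge r_1$. There $L_P\Theta_P\ge\frac12(1-\theta^2)\Theta_P$. Where $d_P\le r_1$ we have $|w|\le C|f|_\infty\le C\|f\|_*\Theta_P$. The maximum principle gives the third bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{aux}]
Put
\[
E_P=z_P^p-\sum_iU_{P_i}^p,\qquad\Nn(w)=(z_P+w)_+^p-z_P^p-pz_P^{p-1}w .
\]
We have to solve
\begin{equation}\label{fix}
w=L_P^{-1}\big[E_P+\Nn(w)+\omega^2g(\psi_{z_P+w})(z_P+w)\big].
\end{equation}
If $P_i$ is a point of $P$ nearest to $x$, then $|x-P_j|\ge s(P)/2$ for $j\ne i$. So, at $x$,
\begin{equation}\label{EP}
0\le E_P\le pz_P^{p-1}\sum_{j\ne i}U_{P_j}\le Ce^{-(1-\theta)s(P)/2}\,\Theta_P .
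\end{equation}
Also $\Nn(0)=0$ and, for $|w_1|,|w_2|\le1$,
\begin{equation}\label{NN}
|\Nn(w_1)-\Nn(w_2)|\le C(|w_1|+|w_2|)^{\bar p-1}|w_1-w_2| .
\end{equation}
Let $\eps=\delta+e^{-(1-\theta)\rho/2}$ and $\mathcal B=\{w\in W_P:\|w\|_*\le K\eps\}$, a closed subset of $H^1$. For $w\in\mathcal B$ the right-hand side of \eqref{fix} has $*$-norm at most $C(\eps+(K\eps)^{\bar p}+K\eps^2)$. Taking $K=2C$ and $\eps$ small, we get a map of $\mathcal B$ into itself. By \eqref{NN} and Lemma \ref{elec} iv), its Lipschitz constant in $H^1$ is at most $C(\eps^{\bar p-1}+\delta)<1$. Let $w_P$ be its fixed point. Lemma \ref{lin} bounds the $c^P_{ij}$.

(a) For small $\eps$ we have $|w_P|_\infty\le\eps_0/2$, with $\eps_0$ chosen below, and $u_P\ge U(1)/2$ on the balls $B_1(P_i)$. These balls contain the supports of the $Z_{ij}$. Testing the equation with the negative part of $u_P$ therefore shows that $u_P\ge0$. The bound on $\Delta u_P$ follows from the equation.

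(b) By \eqref{H1} and \eqref{sum}, $g(\psi_P)u_P\le C\max_i\psi_P(P_i)^2$. Apply the $L^\infty$ bound of Lemma \ref{lin} to \eqref{fix}, use \eqref{EP}, and absorb the term $\Nn(w_P)$.

(c) On sets bounded in $L^\infty$, the map $J':H^1\to H^{-1}$ is Lipschitz. Let $\tilde v=v-\sum t_{ij}Z_{ij}$. Then $\tilde v-z_P\in W_P$, $|\tilde v-z_P|_\infty\le C\eps_0$, $\|\tilde v-v\|\le C|t|$, and
\[
J(\tilde v)-J(v)=-\sum c_{ij}t_{ij}+O(|f|_2|t|+|t|^2).
\]
As a functional on $W_P$, the difference $J'(\tilde v)-J'(u_P)$ has norm at most $C(|f|_2+|t|)$. It differs from $L_P(\tilde v-u_P)$ by a term of norm at most $C(\eps_0^{\bar p-1}+\delta)\|\tilde v-u_P\|$. If $\eps_0$ and $\delta$ are small, \eqref{infsup} gives $\|\tilde v-u_P\|\le C(|f|_2+|t|)$. Since $J'(u_P)$ vanishes on $W_P$, we also have $|J(\tilde v)-J(u_P)|\le C\|\tilde v-u_P\|^2$.

(d) The construction commutes with translations. Continuity follows by applying (c) to $v=u_P$ and a configuration close to $P$.
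\end{proof}

\subsection{The reduced functional}

For $P\in\Lambda_n$ define
\[
F(P)=nc_0-J(u_P),\qquad\Dd(P)=|\n\psi_{z_P}|_2^2,\qquad\Mm(P)=\int g(\psi_{z_P})z_P^2 .
\]
These do not depend on the order of the points, and $\Cd(z_P)=\Dd(P)+q^2\Mm(P)$. We shall minimize $F$. The following estimates are proved in the Appendix.

\begin{prop}\label{energy}
If $\delta$ and $1/\rho$ are small enough, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every admissible $P$,
\[
c\big(\Mm(P)+\|w_P\|^2\big)\le F(P)-\beta\Dd(P)\le C\Big(\Mm(P)+\sum_{i\ne j}e^{-|P_i-P_j|}\Big).
\]
\item If $P^+=P\cup\{y\}$ is admissible and $\ell=d_P(y)$, then
\[
c\big(U(\ell)+g(\psi_{P^+}(y))\big)\le F(P^+)-F(P)\le C\big(e^{-\ell/2}+\psi_P(y)^2\big).
\]
\item Let $P^1,P^2$ be admissible, with $k$ points in total and $\ell=\operatorname{dist}(P^1,P^2)\ge\max\{k,\rho\}$. Then
\[
-\frac{Ck^2}\ell\le F(P^1\cup P^2)-F(P^1)-F(P^2)\le-2\beta\iint\frac{\sigma_{P^1}(x)\sigma_{P^2}(y)}{4\pi|x-y|}\,dx\,dy+\frac{Ck^3}{\ell^2}.
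\]
\end{enumerate}
\end{prop}

From now on $\delta$ and $\rho$ are fixed and $k$ is large. Using $\psi_{z_P}$ as a competitor for $\Cd(u_P)$, we get from (a)
\begin{equation}\label{CF}
\max\{\Cd(z_P),\Cd(u_P)\}\le\Dd(P)+C\big(\Mm(P)+\|w_P\|^2\big)\le CF(P).
\end{equation}
In particular $F\ge0$. Let
\[
\mu_k=\inf_{\Lambda_k}F,\qquad S_k=\{P\in\Lambda_k:F(P)\le\mu_k+k^{-11}\}.
\]

To bound $\mu_k$, take a face-centred cubic lattice with minimal distance $\ell_k$, and let $P^*$ consist of its $k$ points closest to the origin. Since $|B_{R_k}|=k\ell_k^3/\sqrt2$, we have $P^*\subset B_{R-k^{1/4}}$ for some $R=(1+o(1))R_k$. The competitor $\psi=(1-R/|x|)_+$ in \eqref{Cd}, and a sum over the lattice, give
\begin{equation}\label{fcc}
\Cd(z_{P^*})\le4\pi R+o(1)=(4\pi+o(1))R_k,\qquad\sum_{i\ne j}e^{-|P^*_i-P^*_j|}\le Cke^{-\ell_k}=Ck^{1/3}.
\end{equation}
Hence $\mu_k\le F(P^*)\le Ck^{1/3}\log k$.

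The next lemma is the central step of the proof.

\begin{lem}\label{screen}
For every $P\in S_k$,
\[
s(P)\ge\ell_k-C\log\log k,\qquad\max_i\psi_P(P_i)\le k^{-1/3}(\log k)^C .
\]
\end{lem}

\begin{proof}
Fix $i$ and let $P'=P\setminus\{P_i\}$. By Proposition \ref{energy} (b), $F(P')\le F(P)$. So \eqref{H2} and \eqref{CF} give
\begin{equation}\label{total}
\sum_{j\ne i}T(\psi_{P'}(P_j))\le Ck^{1/3}\log k .
\end{equation}

Partition $\RT$ into a grid of cubes of side $h=4\log k$, and call a cube occupied if it meets $P'$. There are at least $ckh^{-3}$ occupied cubes. By (LW), for one of the three coordinate directions, at least $ck^{2/3}h^{-2}$ columns of cubes contain an occupied cube. In each such column mark the centre of the cube that follows the last occupied one. Every marked point $y$ satisfies $h/2\le d_{P'}(y)\le2h$.

Assign to each marked point a nearest point of $P'$. A point of $P'$ is assigned at most $C$ times, so at least $ck^{2/3}h^{-2}$ different points occur. By \eqref{total}, one of them satisfies
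\[
T(\psi_{P'}(P_j))\le Ck^{-1/3}\log^3k<\delta .
\]
For a marked point $y$ to which $P_j$ is assigned, \eqref{H1} gives $\psi_{P'}(y)\le k^{-1/3}(\log k)^C$. Also $d_{P'}(y)\ge2\log k$. By the upper bound in Proposition \ref{energy} (b),
\[
F(P)-k^{-11}\le\mu_k\le F(P'\cup\{y\})\le F(P')+k^{-2/3}(\log k)^C .
\]
The lower bound in (b), applied to $P=P'\cup\{P_i\}$, now yields
\[
U(s_i)+g(\psi_P(P_i))\le k^{-2/3}(\log k)^C .
\]
Since $i$ was arbitrary, both claims follow.
\end{proof}

\begin{lem}\label{diam}
Every $P\in S_k$ has diameter at most $k^{14}$.
\end{lem}

\begin{proof}
We first show that any admissible $P$ with at most $k$ points has a point $P_i$ with
\begin{equation}\label{charge}
\int_{B_1(P_i)}\sigma_P\ge\frac ck .
\end{equation}
Let $t=\max_j\psi_P(P_j)$. By \eqref{H1} and \eqref{sum}, $\sigma_P\le Ct\sum_je^{-|x-P_j|/2}$. Taking the Newtonian potential, we get $1-t\le1-\psi_P(P_1)\le Ckt$. Thus $t\ge c/k$, and \eqref{charge} follows from Lemma \ref{harnack}.

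Suppose now that $P\in S_k$ has diameter larger than $k^{14}$. Then $P=P^1\cup P^2$ with both parts non-empty and $\operatorname{dist}(P^1,P^2)\ge k^{13}$. The lower bound in Proposition \ref{energy} (c) gives
\[
F(P^1)+F(P^2)\le\mu_k+Ck^{-11}.
\]
Let $y_1\in P^1$ and $y_2\in P^2$ be the points given by \eqref{charge} for these two configurations. The vectors $\xi$ with $\operatorname{dist}(P^1,P^2+\xi)<k^7$ form a union of at most $k^2$ balls of radius $k^7$. This union has smaller volume than $B_{k^8}(y_1-y_2)$, so we can choose $\xi$ in the latter ball with $\operatorname{dist}(P^1,P^2+\xi)\ge k^7$. The upper bound in (c) gives
\[
\mu_k\le F(P^1\cup(P^2+\xi))\le F(P^1)+F(P^2)-ck^{-10}+Ck^{-11}.
\]
For large $k$ the last two displays contradict each other.
\end{proof}

\subsection{Removing the truncation}

Let $S_k'=\{P\in S_k:|P_1|\le1\}$. This set is compact, and its configurations lie in $B_{2k^{14}}$. We call a quantity \emph{negligible} if it is $O(k^{-M})$ for every $M$, uniformly for $P\in S_k'$. By Lemma \ref{screen}, \eqref{H1} and Proposition \ref{aux} (b), uniformly on $S_k'$,
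\begin{equation}\label{small}
s(P)\to\infty,\qquad|w_P|_\infty\to0,\qquad\psi_P\le k^{-1/8}\ \hbox{ where }d_P\le k^\tau,\quad\tau=\frac1{8\kappa}.
\end{equation}
So the truncation acts only where $u_P$ is extremely small.

Fix $N\ge2$ with $N(p-1)\ge1$. Let $Y_r$ be the space of continuous functions with $[f]_r=\sup(1+|x|)^r|f|<\infty$. Let $X\subset H^2$ be the Banach space of those $v\in Y_N$ for which $-\Delta v+(1-\omega^2)v\in Y_{N+1}$, with norm
\[
\|v\|_X=[v]_N+[-\Delta v+(1-\omega^2)v]_{N+1}.
\]
Write $G_u=(-\Delta+q^2u^2)^{-1}:L^{6/5}\to D^{1,2}$. This operator preserves positivity, and $|G_uf|\le\frac1{4\pi|x|}*|f|$. In particular it maps $Y_4$ into $Y_1$, with a bound independent of $u$.

\begin{lem}\label{smooth}
The map $I':X\to Y_{N+1}$ is of class $C^1$, with derivative
\[
I''(u)v=-\Delta v+(1-\omega^2\Psi_u^2)v-pu_+^{p-1}v+4q^2\omega^2\,u\Psi_u\,G_u(u\Psi_uv).
\]
On the ball $\|u\|_X\le M$, where $M\ge2$, the norm of $I''$ and its H\"older constant of exponent $\bar p-1$ are at most $M^C$.
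\end{lem}

\begin{proof}
Products of two elements of $Y_N$ lie in $Y_4$. We have $1-\Psi_u=q^2G_u(u^2)$ and
\[
\Psi_u-\Psi_v=-q^2G_u\big((u^2-v^2)\Psi_v\big),\qquad G_u-G_v=-q^2G_u(u^2-v^2)G_v .
\]
Hence $u\mapsto1-\Psi_u$ is $C^1$ from $Y_N$ to $Y_1$. Its derivative $v\mapsto2q^2G_u(u\Psi_uv)$ is bounded and Lipschitz in $u$ on balls, with constants polynomial in the radius. Now write
\[
I'(u)=[-\Delta u+(1-\omega^2)u]+\omega^2(1-\Psi_u)(1+\Psi_u)u-u_+^p .
\]
For the second term use $Y_1\cdot Y_N\subset Y_{N+1}$. For the third use $(1+|x|)^{pN}u_+^p=((1+|x|)^Nu)_+^p$ and $pN\ge N+1$.
\end{proof}

Define $\Phi_P:X\times\R^{3k}\to Y_{N+1}\times\R^{3k}$ by
\[
\Phi_P(v,c)=\Big(I'(v)-\sum c_{ij}Z_{ij},\ \Big(\int(v-z_P)Z_{ij}\Big)_{i,j}\Big).
\]
By Proposition \ref{aux} (a), $\|u_P\|_X\le k^C$ for $P\in S_k'$.

\begin{lem}\label{newton}
For $P\in S_k'$, the quantities $\Phi_P(u_P,c^P)$ and $\Cc(u_P)-\Cd(u_P)$ are negligible. The derivative of $\Phi_P$ at $(u_P,c^P)$ is invertible, and its inverse has norm at most $k^C$.
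\end{lem}

\begin{proof}
Write $u=u_P$ and $\Psi=\Psi_u$. Subtracting the equations for $\psi_P$ and $\Psi$, we get
\[
\psi_P-\Psi=q^2G_u\big(u^2(\psi_P-\delta)_+\big)\ge0 .
\]
Where $\psi_P>\delta$ we have $d_P>k^\tau$, so there $(1+|x|)^ru$ is negligible for every fixed $r$. Hence $[\psi_P-\Psi]_1$ is negligible. It follows that
\[
I'(u)-J'(u)=\omega^2\big[(g(\psi_P)-\psi_P^2)+(\psi_P^2-\Psi^2)\big]u
\]
is negligible in $Y_{N+1}$. Also $0\le\Cc(u)-\Cd(u)\le q^2\int u^2(\psi_P^2-g(\psi_P))$ is negligible.

Next put $a=1-\omega^2\Psi^2$ and $b=pu^{p-1}$. The function $1-\Psi$ is non-negative and superharmonic, and it is at least $\frac12$ on $B_1$. Therefore
\begin{equation}\label{alow}
a\ge1-\Psi\ge\frac1{2(1+|x|)}.
\end{equation}
We check the hypotheses of Lemma \ref{coer}. On the balls $B_{2r_0}(P_i)$ they follow from \eqref{small}. Where $2r_0\le d_P\le k^\tau$, \eqref{small} gives $b\le\frac14$ and $a\ge\frac12$. Where $d_P\ge k^\tau$, we have $b\le Ce^{-(p-1)d_P/2}$ and $|x|\le d_P+2k^{14}$, so \eqref{alow} applies. Thus
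\begin{equation}\label{ba}
pu^{p-1}\le a/2\qquad\hbox{where }d_P\ge2r_0 .
\end{equation}

On the Hilbert space $\mathcal H=\{v\in D^{1,2}:\|v\|_a<\infty\}$, which contains $X$, the quadratic form of $I''(u)$ is $Q_{a,b}+\mathcal K$, where
\[
\mathcal K[v]=4q^2\omega^2\int u\Psi v\,G_u(u\Psi v).
\]
This form is bounded, since $u,b\in L^{3/2}$. For $f\in L^2$ and $h=G_u(uf)$ we have $|\n h|_2^2+q^2|uh|_2^2=\int ufh$, whence $0\le q^2\int ufh\le|f|_2^2$. Thus $0\le\mathcal K[v]\le4\int\Psi^2v^2$, and on the span of the $\zeta_i$ this is $o(1)\|v\|_a^2$. So $Q_{a,b}+\mathcal K$ satisfies \eqref{infsup} with $c_1/2$ in place of $c_1$.

Let $[f]_{N+1}\le1$, so that $|f|_{6/5}\le C$. We obtain a unique pair $(v,c)\in\mathcal H\times\R^{3k}$ with
\[
I''(u)v=f+\sum c_{ij}Z_{ij},\qquad\int vZ_{ij}=0,
\]
and $|v|_6\le C\|v\|_a\le C$. Then $|G_u(u\Psi v)|_\infty\le C(|uv|_1+|uv|_2)\le k^C$, and testing with $Z_{ij}$ gives $|c_{ij}|\le k^C$. By local elliptic estimates $v$ is continuous, vanishes at infinity, and satisfies $|v|_\infty\le k^C$. The exponential decay of $u$ then gives $[-\Delta v+av]_{N+1}\le k^C$.

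Let $\lambda=4N(N+2)$ and $\varphi=(\lambda^2+|x|^2)^{-N/2}$. By \eqref{alow} and the inequality $\lambda^2+|x|^2\ge\lambda(1+|x|)$,
\[
-\Delta\varphi+a\varphi\ge\Big(\frac1{2(1+|x|)}-\frac{N(N+2)}{\lambda^2+|x|^2}\Big)\varphi\ge\frac\varphi{4(1+|x|)}.
\]
The maximum principle gives $[v]_N\le k^C$. Since $[1-\Psi^2]_1\le k^C$, we conclude that $\|v\|_X\le k^C$. Non-zero data $\int vZ_{ij}=t_{ij}$ are reduced to this case by subtracting $\sum t_{ij}Z_{ij}$ from $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}: existence]
By Lemmas \ref{smooth} and \ref{newton}, for a fixed large $M$ the map
\[
(v,c)\mapsto(v,c)-D\Phi_P(u_P,c^P)^{-1}\Phi_P(v,c)
\]
is a contraction of the closed ball of radius $k^{-M}$ about $(u_P,c^P)$, with Lipschitz constant at most $\frac12$. So $\Phi_P$ has a unique zero $(\hat u_P,\hat c^P)$ in this ball. Its distance from the centre is negligible, and $D\Phi_P$ is invertible there.

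The centre depends continuously on $P$ in $X\times\R^{3k}$. Indeed, Proposition \ref{aux} (a), (d) and local elliptic estimates give locally uniform convergence of $u_P$, $\psi_P$ and $\Delta u_P$ along a convergent sequence of configurations, while $u_P$ and $\Delta u_P$ decay exponentially, uniformly along the sequence. By uniqueness and the implicit function theorem, $P\mapsto\hat u_P$ is locally the restriction of a $C^1$ map. By uniqueness again, it commutes with translations within $S_k'$.

The function $\hat F(P)=kc_0-I(\hat u_P)$ is therefore continuous and translation invariant on $S_k'$, and $\hat F-F$ is negligible. It attains its minimum at some $P$ with $P_1=0$. At this point $F(P)-\mu_k$ is negligible and $s(P)>\rho$. So $P$ is interior to $S_k'$, and it is a critical point of $\hat F$. If $\partial_{hl}$ denotes the derivative with respect to the $l$-th coordinate of $P_h$, this means that
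\[
\sum_{i,j}\hat c^P_{ij}\int Z_{ij}\,\partial_{hl}\hat u_P=0\qquad\hbox{for all }h,l.
\]
Differentiating the identity $\int(\hat u_P-z_P)Z_{ij}=0$, we find
\[
\int Z_{ij}\,\partial_{hl}\hat u_P=-\int Z_{ij}\,\partial_lU_{P_h}+\delta_{ih}\int(\hat u_P-z_P)\,\partial_lZ_{ij}.
\]
This matrix differs from $-\gamma\,\mathrm{Id}$ by a matrix whose absolute row sums are at most $C(e^{-s(P)/2}+|\hat u_P-z_P|_\infty)=o(1)$. It is invertible, and so $\hat c^P=0$.

Thus $u_k=\hat u_P$ is a classical solution of \eqref{KGM'}, and $|u_k-z_P|_\infty\to0$. Since $1-\omega^2\Psi_{u_k}^2\ge0$, testing with the negative part shows that $u_k\ge0$. The strong maximum principle gives $u_k>0$. We set $\phi_k=\frac\omega q(1-\Psi_{u_k})$.

It remains to count the local maxima. The norms $[u_k-u_P]_N$ and $[\Psi_{u_k}-\Psi_{u_P}]_1$ are negligible. By \eqref{alow}, \eqref{ba} and $N(p-1)\ge1$, where $d_P\ge2r_0$ we have
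\[
u_k^{p-1}\le(1+o(1))\frac a{2p}<1-\omega^2\Psi_{u_k}^2 .
\]
Hence $\Delta u_k>0$ in that region, which contains no local maximum. By \eqref{small} and elliptic estimates, $u_k(\cdot+P_i)\to U$ in $C^2(\overline{B_{2r_0}})$, uniformly in $i$. So $u_k$ has exactly one critical point in each $B_{2r_0}(P_i)$, and it is a non-degenerate maximum.
\end{proof}

\subsection{The shape of the cluster}

Let $L=\log^2k$. For $P\in\Lambda_k$ put
\[
\Omega_P=\{d_P<2L\},\qquad n_P(x)=L^{-3}\,\#\{i:P_i-x\in[0,L)^3\}.
\]
Then $\int n_P=k$ and $n_P=0$ outside $\Omega_P$. Let $0<s\le\min\{s(P),2\ell_k\}$. Repeating the points in a cube of side $L$ with period $L+s$ and applying (K), we get $n_P\le\sqrt2\,(1+s/L)^3s^{-3}$. Therefore
\begin{equation}\label{pack}
n_P\le(1+o(1))\Big(\frac{\ell_k}s\Big)^3\frac k{|B_{R_k}|},\qquad|\Omega_P|\ge(1-o(1))\Big(\frac s{\ell_k}\Big)^3|B_{R_k}| .
\end{equation}

\begin{lem}\label{lower}
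If $P\in\Lambda_k$ satisfies $s(P)\ge(1-o(1))\ell_k$ and $\Cd(z_P)\le k^{1/2}$, then $\Dd(P)\ge(4\pi-o(1))R_k$.
\end{lem}

\begin{proof}
By \eqref{H2}, at most $Ck^{3/4}$ points satisfy $\psi_{z_P}(P_i)>k^{-1/4}$. Remove from $\Omega_P$ the closed balls of radius $2L$ about these points. By \eqref{pack}, the remaining open set has volume at least $(1-o(1))|B_{R_k}|$. On this set $\psi_{z_P}\le(1+2L)^\kappa k^{-1/4}=o(1)$ by \eqref{H1}. Now apply (IC) to $(1+o(1))(1-\psi_{z_P})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}: statements (i)--(iv)]
Lemma \ref{lower} and \eqref{fcc} give $\Dd(P^*)=(4\pi+o(1))R_k$ and $\Mm(P^*)=o(R_k)$. By Proposition \ref{energy} (a), $\mu_k\le(4\pi\beta+o(1))R_k$.

Let $P\in S_k$ be the configuration of $u_k$. Lemma \ref{lower} applies to $P$, by Lemma \ref{screen} and \eqref{CF}. So Proposition \ref{energy} (a) yields
\[
F(P)=(4\pi\beta+o(1))R_k,\qquad\Dd(P)=(4\pi+o(1))R_k,\qquad\Mm(P)+\|w_P\|^2=o(R_k).
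\]
The first relation proves (iv). The other two, together with \eqref{CF} and Lemma \ref{newton}, give
\begin{equation}\label{capup}
|\n\Psi_{u_k}|_2^2\le\Cc(u_k)=\Cd(u_P)+o(1)\le(4\pi+o(1))R_k .
\end{equation}
On $\Omega_P$ we have $\Psi_{u_k}\le\psi_P+o(1)=o(1)$ by \eqref{small}. Also $|\Omega_P|\ge(1-o(1))|B_{R_k}|$ by \eqref{pack}. Hence (IC) and \eqref{capup} imply, after a translation of the solution,
\begin{equation}\label{ball}
|\Omega_P\triangle B_{R_k}|=o(R_k^3).
\end{equation}

By \eqref{ball} and the second part of \eqref{pack}, $s(P)\le(1+o(1))\ell_k$. With Lemma \ref{screen} this proves (i).

By the first part of \eqref{pack}, the probability density $k^{-1}R_k^3n_P(R_kx)$ is at most $(1+o(1))/|B_1|$, and it vanishes outside $R_k^{-1}\Omega_P$. By \eqref{ball} it converges in $L^1$ to the uniform density on $B_1$. Since $L=o(R_k)$, this proves (ii).

Finally let $f_k(x)=1-\Psi_{u_k}(R_kx)$. By \eqref{capup}, $|\n f_k|_2^2\le4\pi+o(1)$. By \eqref{ball}, every weak limit in $D^{1,2}$ equals $1$ on $B_1$. The only such function with Dirichlet integral at most $4\pi$ is $\min\{1,|x|^{-1}\}$, whose Dirichlet integral equals $4\pi$. So $f_k$ converges strongly to it, and \eqref{capup} gives $\Cc(u_k)=(4\pi+o(1))R_k$. Testing the equation for $\Psi_u$ with $1-\Psi_u$ shows that $\Cc(u)=q^2\int\Psi_uu^2$. The total charge is therefore $\frac\omega q\Cc(u_k)$, and (iii) follows.
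\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We may assume $m=1$ and $\omega\ge0$. If $p<5$ and $0<\omega\le1$, the solutions of Theorem \ref{main2} have different numbers of local maxima, so no two of them differ by an isometry. A function with exactly $k\ge2$ local maximum points is not radial about any point.

The converse rests on known arguments, which we recall. Let $(u,\phi)$ be a positive solution, so that $\omega-q\phi=\omega\Psi_u$. For $v\in C_0^\infty$, testing the first equation with $v^2/u$ gives
\[
\int|\n v|^2+\int[1-(\omega-q\phi)^2]v^2\ge0 .
\]
Translate $v$ to infinity. Since $\phi\in L^6$, we get $|\n v|_2^2+(1-\omega^2)|v|_2^2\ge0$ for all $v$, and hence $\omega\le1$.

Next, the Pohozaev identity \cite{DM2} reads
\[
\frac12\int(|\n u|^2-|\n\phi|^2)+\frac32\int(1-\omega^2\Psi_u^2)u^2=\frac3{p+1}\int u^{p+1}.
\]
Combining it with the two equations tested with $u$ and $\phi$, we obtain
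\[
\int\Big[1-\frac{\omega^2}2\Psi_u(1+\Psi_u)\Big]u^2=\frac{5-p}{2(p+1)}\int u^{p+1}.
\]
The left-hand side is positive because $0\le\Psi_u<1$, so $p<5$. Finally, if $\omega=0$, then $\phi=0$ and $u$ solves \eqref{P0}, so $u$ is a translate of $U$. \qed

\appendix

\section{Appendix}

Here we prove Proposition \ref{energy}. We use the elementary inequality
\begin{equation}\label{elem}
0\le(t_1+t_2)^p-t_1^p-t_2^p\le C(t_1t_2)^{\bar p/2},
\end{equation}
valid for $t_1,t_2$ in a bounded subset of $[0,\infty)$.

\begin{lem}\label{A1}
Let $P\cup\{y\}$ be admissible, with $\rho$ large, let $\ell=d_P(y)$, and let $u$ be adapted to $P$. Then
\[
c\sum_iU(y-P_i)\le I_0(u)+c_0-I_0(u+U_y)\le C\int uU_y\le Ce^{-\ell/2}
\]
and $|(u+U_y)^p-u^p-U_y^p|_2^2\le Ce^{-\nu\ell}$.
\end{lem}

\begin{proof}
Since $U_y$ solves \eqref{P0},
\[
I_0(u)+c_0-I_0(u+U_y)=\int_\RT\int_0^{u(x)}\big[(t+U_y)^p-t^p-U_y^p\big]\,dt\,dx .
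\]
The integrand lies between $0$ and $CU_y$, and it is at least $(p-1)t^{p-1}U_y$ when $t\ge U_y$. On each $B_1(P_i)$ we have $u\ge c\ge2U_y$, and $U_y$ is comparable to $U(y-P_i)$. This gives the first two inequalities. By \eqref{sum} and $d_P(x)\ge\ell-|x-y|$,
\[
uU_y\le Ce^{-\nu\ell/\bar p}\,e^{-(1-\nu/\bar p)|x-y|}.
\]
The remaining two bounds follow from this and \eqref{elem}, since $\frac12<\nu/\bar p<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy} (a)]
We have $U(x)\le Ce^{-|x|}/|x|$, and the convolution of $e^{-|x|}/|x|$ with itself is $2\pi e^{-|x|}$. Adding the points one at a time and using Lemma \ref{A1}, we therefore get
\begin{equation}\label{I0z}
c\sum_iU(s_i)\le nc_0-I_0(z_P)\le C\sum_{i\ne j}e^{-|P_i-P_j|}.
\end{equation}

Let $P_i$ be a point nearest to $x$, let $d=|x-P_i|$, and let $d'\ge d$ be the distance from $x$ to the other points. Then $d+d'\ge s_i$. By \eqref{EP} and \eqref{sum},
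\[
E_P(x)^2\le Ce^{-2\theta((\bar p-1)d+d')}\le Ce^{-\theta\bar p(d+d')}\le Ce^{-\nu s_i}e^{-(\theta\bar p-\nu)d}.
\]
Hence $|E_P|_2^2\le C\sum_ie^{-\nu s_i}$. Moreover $J'(z_P)=-E_P-\omega^2g(\psi_{z_P})z_P$ and $|g(\psi_{z_P})z_P|_2^2\le2\delta\Mm(P)$. Proposition \ref{aux} (c), with $v=z_P$, gives
\[
\|w_P\|^2+\Big|F(P)-\big(nc_0-I_0(z_P)\big)-\beta\Dd(P)-\frac{\omega^2}2\Mm(P)\Big|\le C\sum_ie^{-\nu s_i}+C\delta\Mm(P).
\]
Since $\nu>1$, for small $\delta$ and large $\rho$ the right-hand side is at most half of $nc_0-I_0(z_P)+\frac{\omega^2}2\Mm(P)$. The claim now follows from \eqref{I0z}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy} (b)]
Let $u=u_P$, $v=u+U_y$, $\eta=\psi_u-\psi_v\ge0$ and $D=\Cd(v)-\Cd(u)$. By the convexity of $g$ and the equation for $\psi_u$,
\[
\int\big(|\n\psi_v|^2+q^2u^2g(\psi_v)\big)\ge\Cd(u)+|\n\eta|_2^2 .
\]
Since $v^2\ge u^2+U_y^2$, it follows that
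\begin{equation}\label{Dlow}
D\ge|\n\eta|_2^2+q^2\int g(\psi_v)U_y^2 .
\end{equation}
On the other hand, Lemma \ref{harnack} gives $\psi_u\le e^\kappa\psi_u(y)$ on $B_{\ell/2}(y)$. Using $\psi_u$ as a competitor for $\Cd(v)$, we find
\begin{equation}\label{Dup}
D\le q^2\int(2uU_y+U_y^2)\,g(\psi_u)\le C\big(e^{-\ell/2}+\psi_P(y)^2\big).
\end{equation}

We apply Proposition \ref{aux} (c) to $v$ and the configuration $P^+$. Here $v-z_{P^+}=w_P$ and $J'(v)=f+\sum c^P_{ij}Z_{ij}$, where the sum is over the points of $P$ and
\[
f=-(v^p-u^p-U_y^p)-\omega^2g(\psi_v)U_y+\omega^2\big(g(\psi_u)-g(\psi_v)\big)u .
\]
We have $g(\psi_v)\le2\delta$ and $0\le g(\psi_u)-g(\psi_v)\le2T(\psi_u)\eta$. So Lemma \ref{A1}, Lemma \ref{elec} iii) and \eqref{Dlow} give
\[
|f|_2^2\le C(e^{-\nu\ell}+\delta D).
\]
The numbers $t_{ij}$ vanish for the points of $P$, so $\sum c_{ij}t_{ij}=0$. For the point $y$ they are $O(e^{-\nu\ell/\bar p})$ by \eqref{sum}. Therefore
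\begin{equation}\label{ins}
\|v-u_{P^+}\|^2+\Big|F(P^+)-F(P)-\big(I_0(u)+c_0-I_0(v)\big)-\beta D\Big|\le C(e^{-\nu\ell}+\delta D).
\end{equation}
For small $\delta$ and large $\rho$, Lemma \ref{A1} then yields
\[
c\,(U(\ell)+D)\le F(P^+)-F(P)\le C(e^{-\ell/2}+D).
\]
With \eqref{Dup}, this proves the upper bound. For the lower bound, Lemma \ref{harnack}, the properties of $g$ and Sobolev's inequality give
\[
g(\psi_{P^+}(y))\le C\int_{B_1(y)}g(\psi_{P^+})\le C\int_{B_1(y)}g(\psi_v)+C|\n(\psi_{P^+}-\psi_v)|_2^2 .
\]
By \eqref{Dlow}, Lemma \ref{elec} iv) and \eqref{ins}, the right-hand side is at most $C(D+U(\ell))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy} (c)]
For $h=1,2$ write $u_h,\psi_h,\sigma_h,d_h,\Theta_h$ for the objects attached to $P^h$, and put $\eta_h=1-\psi_h$ and $v=u_1+u_2$. Since $d_1+d_2\ge\ell$, we have $\Theta_1\Theta_2\le Ce^{-\ell/4}e^{-d_1/4}$. As $\ell\ge k$, the supremum, the integral and the Newtonian potential of $\Theta_1\Theta_2$ are all $O(\ell^{-2})$. By Proposition \ref{aux} (a) and \eqref{elem}, it follows that
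\[
I_0(v)=I_0(u_1)+I_0(u_2)+O(\ell^{-2}),\qquad|v^p-u_1^p-u_2^p|_2^2=O(\ell^{-2}).
\]
From $\sigma_2\le C\Theta_2$ we get $\eta_2\le Ck/(1+d_2)\le Ck(1+d_1)/\ell$. Since $u_1^2\le Ce^{-d_1}$,
\begin{equation}\label{cross}
\int u_1^2\eta_2\le\frac{Ck^2}\ell,\qquad\int u_1^2\eta_2^2\le\frac{Ck^3}{\ell^2}.
\end{equation}
By Lemma \ref{elec} i), $\psi_v\le\min\{\psi_1,\psi_2\}$, and so $\sigma_v\le\sigma_1+\sigma_2+2q^2u_1u_2$. Taking Newtonian potentials, we obtain
\begin{equation}\label{diffpsi}
0\le\psi_1-\psi_v\le\eta_2+C\ell^{-2}.
\end{equation}
Both \eqref{cross} and \eqref{diffpsi} also hold with the indices exchanged.

These estimates show that $J'(v)=J'(u_1)+J'(u_2)+f$ with $|f|_2^2\le Ck^3\ell^{-2}$. Apply Proposition \ref{aux} (c) to $v$ and $P^1\cup P^2$. The multipliers are bounded and each $t_{ij}$ is $O(e^{-\ell/2})$, so
\[
F(P^1\cup P^2)-F(P^1)-F(P^2)=\beta\big[\Cd(v)-\Cd(u_1)-\Cd(u_2)\big]+O(k^3\ell^{-2}).
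\]

The function $H$ of Lemma \ref{elec} ii) is non-negative and Lipschitz on $[0,1]$. By \eqref{cross} and \eqref{diffpsi},
\[
\Cd(v)\ge q^2\int(u_1^2+u_2^2)H(\psi_v)\ge\Cd(u_1)+\Cd(u_2)-Ck^2\ell^{-1}.
\]
This proves the lower bound.

For the upper bound, let $\Gamma=\int\n\eta_1\cdot\n\eta_2=\int\sigma_1\eta_2=\int\sigma_2\eta_1$, which is the double integral in the statement. Use the competitor $1-\eta_1-\eta_2=\psi_1-\eta_2=\psi_2-\eta_1$ for $\Cd(v)$. Since $g(t-t')\le g(t)-2T(t)t'+t'^2$, we get from \eqref{cross}
\[
\Cd(v)\le\Cd(u_1)+\Cd(u_2)+2\Gamma-4\Gamma+Ck^3\ell^{-2}.
\]
This completes the proof.
\end{proof}

\end{document}
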